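\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hx}{\widehat{\mathbf{x}}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Helmholtz equation in heterogeneous media:\\
a priori bounds and well-posedness by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main result of Graham, Pembery, and Spence on the equation
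$\nabla\cdot(A\nabla u)+k^2nu=-f$ outside a star-shaped Dirichlet obstacle: under one-sided radial
conditions on $A$ and $n$, the problem is well posed and its solution obeys a bound that is explicit in
every parameter. We test the weak formulation with the difference between $u$ and a dilate of $u$, and
discard a non-negative term. Lipschitz and $L^\infty$ coefficients are handled together, with no boundary
regularity theory, no smoothing of the coefficients, and no approximation of the obstacle. The argument
applies to every compact star-shaped obstacle in dimension $d\ge2$ and gives a slightly smaller constant.

\medskip
\noindent\textbf{Keywords:} Helmholtz equation, rough coefficients, star-shaped obstacle, resolvent
estimate, Morawetz multiplier, dilation

\medskip
\noindent\textbf{AMS subject classifications:} 35J05, 35J25, 35B45, 35P25
\end{abstract}

\section{Introduction}\label{sec:intro}

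The subject of this paper is the equation
\begin{equation}\label{eq:pde}
\nabla\cdot(A\nabla u)+k^2nu=-f
\end{equation}
in the exterior $\Omega_+\subset\Rd$ of a star-shaped obstacle, with $u$ zero on the obstacle and outgoing
at infinity. Here $k>0$, the symmetric matrix $A$ and the scalar $n$ are bounded and uniformly positive,
and $A=I$, $n=1$, $f=0$ outside the ball $B_R$ of radius $R$ about the origin.

For $d=2,3$, Graham, Pembery, and Spence \cite{GPS} showed that this problem has exactly one solution and
that, with $\Omega_R:=\Omega_+\cap B_R$,
\begin{equation}\label{eq:GPS}
\mu_1\|\nabla u\|^2_{L^2(\Omega_R)}+\mu_2k^2\|u\|^2_{L^2(\Omega_R)}
\le4\left[\frac{R^2}{\mu_1}+\frac1{\mu_2}\Big(R+\frac{d-1}{2k}\Big)^2\right]\|f\|^2_{L^2(\Omega_+)},
\end{equation}
in two situations. In \cite[Theorem 2.5]{GPS} the coefficients are Lipschitz and satisfy
\begin{equation}\label{eq:diff}
A-(\bx\cdot\nabla)A\ge\mu_1I,\qquad n+\bx\cdot\nabla n\ge\mu_2\qquad\text{a.e.\ in }\Omega_+
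\end{equation}
for some $\mu_1,\mu_2>0$. In \cite[Theorem 2.7]{GPS} they are only $L^\infty$, with $A$ non-increasing and
$n$ non-decreasing in the radial direction, and $\mu_1,\mu_2$ are their lower bounds.

\paragraph{Goal and motivation.}
The bound \eqref{eq:GPS} involves only first derivatives of $u$, and its constant does not depend on the
smoothness of the obstacle or of the coefficients. Our aim is a proof that works directly with the $H^1$
solution of the given problem.

\paragraph{Recap of the existing proof.}
The proof in \cite{GPS} uses a multiplier containing $\bx\cdot\nabla u$. This is not an admissible test
function, since it need not be in $H^1$ and need not vanish on the obstacle. The bound is therefore first
proved for a regular problem and then carried through two approximation arguments, one for the obstacle and
one for the coefficients; see \S\ref{sec:previous}.

\paragraph{Informal discussion of the proof, and its novelty.}
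Extend $u$ by zero and let $u_\lambda(\bx):=\lambda^{-(d-1)/2}u(\bx/\lambda)$ for $\lambda>1$. Because the
obstacle is star-shaped, $u_\lambda$ vanishes on it, and so $w:=u-u_\lambda$ is an admissible test
function. If $q$ is the Hermitian form of \eqref{eq:pde} on a large ball, then
\[
2\Re q(u,w)=q(u,u)-q(u_\lambda,u_\lambda)+q(w,w).
\]
In $q(u_\lambda,u_\lambda)$ a change of variables moves the dilation onto $A$ and $n$, where the
hypotheses apply. The gradient part of $q(w,w)$ could only be evaluated with more regularity, but it is
non-negative and can be dropped. The rest of $q(w,w)$ is $O((\lambda-1)^2)$. Dividing by $\lambda-1$ and
letting $\lambda\downarrow1$ gives a Rellich inequality for the rough problem itself. A short argument
using only the definition of the radiation condition then removes the terms on the outer sphere.

The limiting multiplier is that of Morawetz and Ludwig \cite{MoLu}, and one-sided dilations were used by
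Ros-Oton and Serra \cite{RS} to prove Pohozaev inequalities. Our contribution is to combine the two so that
both theorems of \cite{GPS} follow from one computation.

\paragraph{Outline of the paper.}
The results are stated and compared with earlier work in \S\ref{sec:results}. Standard facts are recorded
in \S\ref{sec:prelim}. The two inequalities on which the proof rests are in \S\ref{sec:ineq}, and the
results are deduced from them in \S\ref{sec:proofs}.

\section{Formulation of the problem and main results}\label{sec:results}

\subsection{Formulation of the problem}

\textbf{Notation.}
Let $d\ge2$, $r:=|\bx|$, $\hx:=\bx/r$, $u_r:=\hx\cdot\nabla u$, $B_\rho:=\{r<\rho\}$, and
$\Gamma_\rho:=\partial B_\rho$. Symmetric matrices are ordered as quadratic forms.

The obstacle is a compact set $K\subset\Rd$, possibly empty, that is \emph{star-shaped}: $tK\subset K$ for
$0\le t\le1$. We put $\Omega_+:=\Rd\setminus K$ and $\Omega_\rho:=\Omega_+\cap B_\rho$. Then
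\begin{equation}\label{eq:star}
\lambda\Omega_+\subset\Omega_+\qquad\text{for all }\lambda\ge1.
\end{equation}
Let $H^1_0(\Omega_+)$ be the closure of $C_0^\infty(\Omega_+)$ in $H^1(\Rd)$, and let
\[
V:=\big\{v\in H^1_{\rm loc}(\Rd):\ \chi v\in H^1_0(\Omega_+)\text{ for all }\chi\in C_0^\infty(\Rd)\big\}.
\]
It is enough to check this condition for one $\chi$ that equals $1$ near $K$. The space $V$ is stable under
multiplication by Lipschitz functions, and its elements vanish a.e.\ on $K$, as do their gradients.

\begin{definition}[Exterior Dirichlet problem (EDP)]\label{def:EDP}
Let $k>0$. Let $A$ (a real symmetric matrix) and $n$ (a real scalar) be measurable functions on $\Omega_+$
with
\[
A_{\min}I\le A\le A_{\max}I,\qquad n_{\min}\le n\le n_{\max}\qquad\text{a.e.,}
\]
where the four constants are positive and finite. Let $f\in L^2(\Omega_+)$, and suppose that, for some
$R>0$,
\begin{equation}\label{eq:R}
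A=I,\quad n=1,\quad f=0\qquad\text{a.e.\ in }\Omega_+\setminus B_R.
\end{equation}
A solution of the EDP is a function $u\in V$ such that
\begin{equation}\label{eq:weak}
\int_{\Omega_+}\big(A\nabla u\cdot\overline{\nabla v}-k^2nu\overline v\big)=\int_{\Omega_+}f\overline v
\qquad\text{for all compactly supported }v\in V,
\end{equation}
and
\begin{equation}\label{eq:src}
u_r-\ri ku=o\big(r^{-(d-1)/2}\big)\qquad\text{as }r\to\infty,\text{ uniformly in }\hx.
\end{equation}
\end{definition}

Outside a large ball $\Delta u+k^2u=0$, so $u$ is smooth there and \eqref{eq:src} makes sense. By density,
it is equivalent to impose \eqref{eq:weak} only for $v\in C_0^\infty(\Omega_+)$. If $K$ is the closure of a
star-shaped Lipschitz open set, then $V$ consists of the zero extensions of the functions that are $H^1$ on
bounded parts of $\Omega_+$ and have zero trace \cite[Chapter 3]{McL}. In that case
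Definition~\ref{def:EDP} is \cite[Definition 2.1]{GPS} with zero Dirichlet data.

\subsection{The main results}

We use an integrated form of \eqref{eq:diff}, which contains no derivatives.

\begin{condition}[Behaviour of $A$ and $n$ under dilation]\label{cond}
There are $\mu_1,\mu_2>0$ such that, for a.e.\ $(\lambda,\bx)\in(1,\infty)\times\Omega_+$,
\begin{equation}\label{eq:cond}
\lambda A(\bx)-A(\lambda\bx)\ge(\lambda-1)\mu_1I,\qquad
\lambda n(\lambda\bx)-n(\bx)\ge(\lambda-1)\mu_2.
\end{equation}
\end{condition}

\begin{theorem}[Well-posedness and bound under Condition \ref{cond}]\label{thm:main}
If Condition \ref{cond} holds, then for every $k>0$ the EDP has exactly one solution $u$. For every $R$
satisfying \eqref{eq:R},
\begin{equation}\label{eq:main}
\mu_1\|\nabla u\|^2_{L^2(\Omega_R)}+\mu_2k^2\|u\|^2_{L^2(\Omega_R)}\le C_*\|f\|^2_{L^2(\Omega_+)},
\end{equation}
where
\[
C_*:=4\left[\frac{R^2}{\mu_1}+\frac1{\mu_2}\Big(R^2+\frac{(d-1)^2}{4k^2}\Big)\right].
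\]
\end{theorem}

\begin{corollary}[Theorems 2.5 and 2.7 of \cite{GPS}]\label{cor:GPS}
Assume one of the following.
\begin{enumerate}
\item[(i)] $A$ and $n$ are Lipschitz and satisfy \eqref{eq:diff} with $\mu_1,\mu_2>0$.
\item[(ii)] For each $h\ge0$, $A(\bx+h\hx)\le A(\bx)$ and $n(\bx+h\hx)\ge n(\bx)$ for a.e.\
$\bx\in\Omega_+$. In this case put $\mu_1:=A_{\min}$ and $\mu_2:=n_{\min}$.
\end{enumerate}
Then for every $k>0$ the EDP has exactly one solution, and \eqref{eq:GPS} holds for every $R$ satisfying
\eqref{eq:R}.
\end{corollary}

\begin{remark}[Scope]
Condition \ref{cond} says that $(\mu_1I-A)/r$ and $r(n-\mu_2)$ are radially non-decreasing. This class is
suggested after Theorem 2.5 of \cite{GPS}, where the smaller class (ii) is then treated. Since $K$ needs no
regularity, the $C^0$ obstacles of \cite[Remark 2.13]{GPS} are also covered. We do not consider the
variants under different hypotheses in \cite[\S2.3]{GPS}, or the truncated problem of
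\cite[Appendix A]{GPS}.
\end{remark}

\subsection{Discussion of previous work}\label{sec:previous}

\paragraph{Bounds obtained from multiplier identities.}
The multiplier $\bx\cdot\nabla u$ is due to Rellich \cite{Re}, and the lower-order terms that adapt it to
outgoing solutions are due to Morawetz and Ludwig \cite{MoLu}; see also \cite{Mo}. Variable coefficients
were treated in \cite{Bl,PV}, and a star-shaped Lipschitz interface in \cite{MS}. For $A=I$ and $n=1$,
Chandler-Wilde and Monk \cite{CM} proved an explicit bound for non-smooth star-shaped obstacles by
approximating them with smooth ones; for $d>3$ see \cite{CSa}.

\paragraph{Comparison with the proof in \cite{GPS}.}
In the numbering of the arXiv version, that proof uses:
\begin{enumerate}
\item a pointwise Morawetz identity for variable coefficients, and an integrated form in which the gradient
on the boundary is split into conormal and tangential parts (Lemmas 4.1 and 4.2);
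\item $H^2$ regularity up to a $C^{1,1}$ boundary;
\item the transfer of the bound from $L^2$ data to data in the dual of $H^1$ (Lemma 5.1);
\item approximation of the obstacle by smooth star-shaped ones, following \cite{CM};
\item approximation of the coefficients by smooth monotone ones, following \cite{Th};
\item the Morawetz--Ludwig identity outside a ball, and the vanishing of its flux at infinity (Lemmas 4.4
and 4.5).
\end{enumerate}
Step 5 is delicate, because the Cartesian convolution used in \cite{GPS} need not preserve radial
monotonicity. Chaumont-Frelet, Moiola, and Spence give an example of this, and construct a smoothing in
spherical coordinates for $d=3$, in \cite[proof of Lemma 3.4]{CMS}. That paper (on Maxwell's equations) and
\cite{CSp} (on layered media) also reach $L^\infty$ coefficients by approximation, and we know of no
earlier proof of Corollary~\ref{cor:GPS} that avoids it.

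Here Lemma \ref{lem:rellich} replaces Steps 1--5, and Lemma \ref{lem:morawetz} replaces Step 6. Existence
follows from uniqueness by the Fredholm alternative, as in \cite{GPS}. That step is standard, and we
include it for completeness.

\paragraph{Finite dilations.}
Comparing an eigenfunction with its dilates, instead of applying $\bx\cdot\nabla$ to it, goes back at least
to Weidmann's proof of the virial theorem \cite{We}. The closest precedent for Lemma~\ref{lem:rellich} is
the argument of Ros-Oton and Serra \cite[\S\S3--4]{RS} for nonlinear Dirichlet problems in bounded
star-shaped domains. They test with a dilate of the solution, use the Cauchy--Schwarz inequality and a
scaling inequality for the energy, and take a one-sided derivative at $\lambda=1$. We apply the same idea
to an exterior problem, where the energy is infinite and the terms on a large sphere must be kept.

\section{Preliminary results}\label{sec:prelim}

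Set $A:=I$, $n:=1$, and $f:=0$ on $K$. Fix $R$ as in \eqref{eq:R}, and fix $R_0\ge R$ with
$K\subset B_{R_0}$. A solution of the EDP is smooth in $\{r>R_0\}$, and this is the only regularity we use.
Write $(f,v):=\int_{\Omega_R}f\overline v$ and
\[
q_\rho(v,w):=\int_{B_\rho}\big(A\nabla v\cdot\overline{\nabla w}-k^2nv\overline w\big),\qquad
q_\rho(v):=q_\rho(v,v)\in\mathbb R.
\]
Finally, let
\[
\alpha:=\frac{d-1}2,\qquad v_\lambda(\bx):=\lambda^{-\alpha}v(\bx/\lambda),\qquad
Mv:=\bx\cdot\nabla v+\alpha v.
\]

\begin{lemma}[Dilations]\label{lem:dil}
If $v\in V$, then $v_\lambda\in V$ for all $\lambda>1$, and $(v-v_\lambda)/(\lambda-1)\to Mv$ in
$L^2(B_\rho)$ as $\lambda\downarrow1$, for every $\rho>0$.
\end{lemma}

\begin{proof}
The map $v\mapsto v_\lambda$ is bounded on $H^1(\Rd)$ and preserves $C_0^\infty(\Omega_+)$ by
\eqref{eq:star}. It therefore preserves $H_0^1(\Omega_+)$, and hence $V$. For smooth $v$ we have
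$\partial_tv_t=-t^{-1}(Mv)_t$, so
\[
v-v_\lambda=\int_1^\lambda(Mv)_t\,\frac{\rd t}{t}.
\]
By density this holds in $L^2(B_\rho)$ for all $v\in H^1(B_\rho)$. The limit follows because $g_t\to g$ in
$L^2(B_\rho)$ as $t\downarrow1$, for every $g\in L^2(B_\rho)$.
\end{proof}

\begin{lemma}[Green's identity]\label{lem:green}
If $u$ solves the EDP, $\rho>R_0$, and $v\in V$, then
\begin{equation}\label{eq:green}
q_\rho(u,v)=(f,v)+\int_{\Gamma_\rho}u_r\overline v.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(B_\rho)$ equal to $1$ near $\overline{B_{R_0}}$. Apply \eqref{eq:weak} to
$\chi v$. The remaining part $(1-\chi)v$ is supported where $u$ is smooth and $\Delta u+k^2u=0$, so for it
we can integrate by parts.
\end{proof}

The following textbook result on constant coefficients is needed only for existence; see
\cite[Chapter 9]{McL} or, for $d=3$, \cite[\S2.6]{Ne}.

\begin{theorem}[Dirichlet problem outside a ball]\label{thm:ball}
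Let $k,\rho>0$. For each $\phi\in H^{1/2}(\Gamma_\rho)$ there is exactly one solution of
$\Delta U+k^2U=0$ in $\{r>\rho\}$ that is $H^1$ on bounded subsets, has trace $\phi$, and satisfies
\eqref{eq:src}. The map $\phi\mapsto U$ is bounded from $H^{1/2}(\Gamma_\rho)$ to
$H^1(\{\rho<r<2\rho\})$.
\end{theorem}

\section{Rellich- and Morawetz-type inequalities for weak solutions}\label{sec:ineq}

In this section Condition \ref{cond} holds and $u$ is a solution of the EDP. For $\rho>R_0$ we write
\[
E:=\int_{\Omega_R}\big(\mu_1|\nabla u|^2+\mu_2k^2|u|^2\big),\qquad
D_\rho:=B_\rho\setminus B_R,\qquad J(\rho):=\int_{\Gamma_\rho}u_r\overline u.
\]

\begin{lemma}[Rellich-type inequality]\label{lem:rellich}
For every $\rho>R_0$,
\begin{equation}\label{eq:rellich}
E+\int_{D_\rho}\big(|u_r|^2+k^2|u|^2\big)
\le2\Re(f,Mu)+\rho\int_{\Gamma_\rho}\big(|u_r|^2+k^2|u|^2\big)+2\alpha\Re J(\rho).
\end{equation}
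\end{lemma}

\begin{proof}
By Fubini's theorem, almost every $\lambda>1$ is such that \eqref{eq:cond} holds for a.e.\
$\bx\in\Omega_+$. We use only these $\lambda$. Put $w:=u-u_\lambda$, which is in $V$ by
Lemma~\ref{lem:dil}. Expanding $q_\rho(u_\lambda)=q_\rho(u-w)$ gives
\begin{equation}\label{eq:polar}
2\Re q_\rho(u,w)=\big[q_\rho(u)-q_{\lambda\rho}(u_\lambda)\big]
+\big[q_{\lambda\rho}(u_\lambda)-q_\rho(u_\lambda)\big]+q_\rho(w).
\end{equation}
We divide by $\lambda-1$, let $\lambda\downarrow1$, and take the four terms in turn.

The quotient $w/(\lambda-1)$ tends to $Mu$ in $L^2(B_\rho)$ by Lemma \ref{lem:dil}. Since $u$ is smooth
near $\Gamma_\rho$, it also tends to $Mu=\rho u_r+\alpha u$ uniformly on $\Gamma_\rho$. Hence, by
\eqref{eq:green},
\[
\frac{2\Re q_\rho(u,w)}{\lambda-1}\to2\Re(f,Mu)+2\rho\int_{\Gamma_\rho}|u_r|^2+2\alpha\Re J(\rho).
\]

In the first bracket we substitute $\bx\mapsto\lambda\bx$ in $q_{\lambda\rho}(u_\lambda)$ and recall that
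$2\alpha=d-1$. Using \eqref{eq:cond} in $\Omega_R$ and \eqref{eq:R} in $D_\rho$, we obtain
\begin{align*}
q_\rho(u)-q_{\lambda\rho}(u_\lambda)
&=\int_{\Omega_\rho}\Big(\big(A(\bx)-\lambda^{-1}A(\lambda\bx)\big)\nabla u\cdot\overline{\nabla u}
+k^2\big(\lambda n(\lambda\bx)-n(\bx)\big)|u|^2\Big)\\
&\ge\frac{\lambda-1}{\lambda}\Big(E+\int_{D_\rho}\big(|\nabla u|^2+k^2|u|^2\big)\Big).
\end{align*}

The second bracket is the integral of $|\nabla u_\lambda|^2-k^2|u_\lambda|^2$ over the shell
$\{\rho<r<\lambda\rho\}$. Since $u$ is smooth near $\Gamma_\rho$,
\[
\frac{q_{\lambda\rho}(u_\lambda)-q_\rho(u_\lambda)}{\lambda-1}
\to\rho\int_{\Gamma_\rho}\big(|\nabla u|^2-k^2|u|^2\big).
\]

Finally, $A\ge0$ gives $q_\rho(w)\ge-k^2n_{\max}\|w\|^2_{L^2(B_\rho)}$, and
$\|w\|^2_{L^2(B_\rho)}=O((\lambda-1)^2)$ by Lemma~\ref{lem:dil}. Thus
$\liminf q_\rho(w)/(\lambda-1)\ge0$.

Inserting these four facts in \eqref{eq:polar}, and using $|\nabla u|\ge|u_r|$ on $D_\rho$ and on
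$\Gamma_\rho$, we get \eqref{eq:rellich}.
\end{proof}

\begin{lemma}[Morawetz-type inequality]\label{lem:morawetz}
We have $E\le2\Re(f,Mu-\ri kRu)$.
\end{lemma}

\begin{proof}
Take $v=\max(r,R)\,u$ in \eqref{eq:green}. The imaginary part of the result is
\[
\Im\int_{D_\rho}u_r\overline u=R\Im(f,u)+\rho\Im J(\rho).
\]
Subtract $2k$ times this from \eqref{eq:rellich}, and use
$|u_r-\ri ku|^2=|u_r|^2+k^2|u|^2-2k\Im(u_r\overline u)$. With
\[
e(\rho):=\int_{\Gamma_\rho}|u_r-\ri ku|^2,\qquad m(\rho):=\frac1\rho\int_{D_\rho}|u_r-\ri ku|^2,
\]
so that $\rho e-\rho m=\rho^2m'$ for $\rho>R_0$, we find that
\begin{equation}\label{eq:almost}
E\le2\Re(f,Mu-\ri kRu)+\rho^2m'(\rho)+2\alpha\Re J(\rho).
\end{equation}

By \eqref{eq:src}, $e(\rho)\to0$, and hence $m(\rho)\to0$, as $\rho\to\infty$. A non-negative function that
tends to zero cannot be eventually strictly increasing. So $m'(\rho_j)\le0$ for some sequence
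$\rho_j\to\infty$.

It remains to check that $\Re J(\rho)\to0$. With $N:=\|u\|_{L^2(\Gamma_\rho)}$, the Cauchy--Schwarz
inequality gives
\[
|J(\rho)-\ri kN^2|\le N\sqrt{e(\rho)}.
\]
By \eqref{eq:green} with $v=u$, we have $\Im J(\rho)=-\Im(f,u)$. Therefore
$kN^2\le|(f,u)|+N\sqrt{e(\rho)}$, so $N$ stays bounded as $\rho\to\infty$, and
$|\Re J(\rho)|\le N\sqrt{e(\rho)}\to0$. Letting $\rho=\rho_j\to\infty$ in \eqref{eq:almost} proves the
lemma.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The bound.} Let $u$ be a solution. By Lemma \ref{lem:morawetz} and the Cauchy--Schwarz inequality,
used twice,
\[
E\le2\|f\|_{L^2(\Omega_+)}\Big(R\|\nabla u\|_{L^2(\Omega_R)}+|\alpha-\ri kR|\,\|u\|_{L^2(\Omega_R)}\Big)
\le\|f\|_{L^2(\Omega_+)}\sqrt{C_*E}.
\]
This is \eqref{eq:main}.

\emph{Uniqueness.} If $f=0$, then \eqref{eq:main} holds for all large $R$, so $u=0$.

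\emph{Existence.} Fix $\rho>R_0$. Let $X$ be the space of those $v\in V$ that satisfy $\Delta v+k^2v=0$ in
$\{r>\rho\}$ and \eqref{eq:src}. By Theorem \ref{thm:ball}, restriction to $B_\rho$ identifies $X$ with the
closed subspace $V|_{B_\rho}$ of $H^1(B_\rho)$. With the norm of that space, $X$ is a Hilbert space that
embeds continuously in $H^1(B_{2\rho})$, and hence compactly in $L^2(B_{2\rho})$.

Choose $\chi\in C_0^\infty(B_{2\rho})$ with $\chi\ge0$ and $\chi=1$ on $B_\rho$, and look for $u\in X$ such
that
\begin{equation}\label{eq:var}
q_{2\rho}(u,\chi v)=(f,v)\qquad\text{for all }v\in X.
\end{equation}
Any such $u$ solves the EDP. Indeed, given a compactly supported $\varphi\in V$, let $v\in X$ agree with
$\varphi$ on $B_\rho$. Then $\varphi-\chi v$ is a compactly supported element of $H^1_0(\{r>\rho\})$, so it
contributes zero to both sides of \eqref{eq:weak}. Thus \eqref{eq:weak} for $\varphi$ reduces to
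\eqref{eq:var}.

Now
\[
q_{2\rho}(u,\chi v)=\int_{B_{2\rho}}\chi\big(A\nabla u\cdot\overline{\nabla v}+u\overline v\big)
+\int_{B_{2\rho}}\big(A\nabla u\cdot\nabla\chi-(1+k^2n)\chi u\big)\overline v.
\]
The first form on the right is bounded and coercive on $X$. The second is bounded by a multiple of
$\|u\|_X\|v\|_{L^2(B_{2\rho})}$, so it defines a compact operator. The Fredholm alternative therefore
applies to \eqref{eq:var}. By uniqueness for the EDP, the homogeneous problem has only the zero solution,
and so \eqref{eq:var} is solvable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GPS}]
Since $C_*$ is at most the constant in \eqref{eq:GPS}, it suffices to verify Condition \ref{cond}.

(i) By \eqref{eq:star} and the theorems of Rademacher and Fubini, for a.e.\ $\bx\in\Omega_+$ the
inequalities \eqref{eq:diff} give
\[
-\frac{\rd}{\rd t}\Big(\frac{A(t\bx)}{t}\Big)\ge\frac{\mu_1}{t^2}I,\qquad
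\frac{\rd}{\rd t}\big(t\,n(t\bx)\big)\ge\mu_2\qquad\text{for a.e.\ }t>1.
\]
The functions being differentiated are Lipschitz on $[1,\lambda]$, and integrating over this interval gives
\eqref{eq:cond}.

(ii) By Fubini's theorem and the substitution $h=(\lambda-1)|\bx|$, we have $A(\lambda\bx)\le A(\bx)$ and
$n(\lambda\bx)\ge n(\bx)$ for a.e.\ $(\lambda,\bx)\in(1,\infty)\times\Omega_+$. The left-hand sides in
\eqref{eq:cond} are then at least $(\lambda-1)A(\bx)\ge(\lambda-1)A_{\min}I$ and
$(\lambda-1)n(\bx)\ge(\lambda-1)n_{\min}$, respectively.
\end{proof}

\end{document}
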